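\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\parskip \medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\til}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\cpc}[1]{\mathrm{BCap}(#1)}

\begin{document}

\title{\bf A short proof of the approximate last passage decomposition
for branching random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
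\maketitle

\begin{abstract}
For critical branching random walks on $\Z^d$, $d\ge5$, with finite offspring
variance, Asselah, Schapira and Sousi proved that the potential of the
equilibrium measure of a finite set is bounded above everywhere and bounded
below on the set, by constants that do not depend on the set. We give a short
proof in which both bounds come from one summation by parts, applied to two
test functions. It shows that the potential is comparable, at every point, to
the probability of hitting the set. We also give a short proof of their
exponential moment bound for local times.
\newline
MSC 2020 \emph{subject classifications.} Primary 60J80; 60G50; 60J45.
\end{abstract}

\section{Introduction}

This paper concerns the potential theory of critical branching random walks
(BRW) on $\Z^d$, where $d\ge5$ throughout. We begin with the model. Given an
ordered rooted tree $T$ and a point $x\in\Z^d$, place the root at $x$, and
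place every other vertex at a uniformly chosen neighbour of the position of its
parent, all steps being independent. Let $S^x_u$ be the position of the vertex
$u$, and let $T^x=\{S^x_u:u\in T\}$ be the range.

Fix an offspring law $\mu$ with mean one and variance $\sigma^2\in(0,\infty)$,
and let $\cT_c$ be a Bienaym\'e--Galton--Watson tree with this law. We also
need an infinite tree.

\begin{definition}\label{def.tree}
The \emph{invariant tree} $\cT$ consists of an infinite path $u_0,u_1,\dots$
issued from the root $u_0$, called the \emph{spine}, and of independent copies
of $\cT_c$ whose roots are children of spine vertices. The number of copies
attached to $u_0$ has law $\mu$. Independently for each $n\ge1$, the vertex
$u_n$ carries $i$ copies to the left of the spine and $j$ copies to its right
with probability $\mu(i+j+1)$. The \emph{past} $\cT_-$ is made of the vertices
$u_n$, $n\ge1$, together with the copies on their left.
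\end{definition}

This tree goes back to Aldous~\cite{Ald91}, and Le Gall and Lin~\cite{LGL} used
it to study the range of a BRW. The Green's function of its past is
\[
G(x,y)=G(y-x)=\bE\Big[\sum_{u\in\cT_-}\1(S^x_u=y)\Big],
\]
and we write $G\varphi(x)=\sum_yG(x,y)\varphi(y)$. Zhu~\cite{Zhu1,Zhu2}
introduced the following notions and related them to the probability of hitting
a set from far away.

\begin{definition}
The {\bf equilibrium measure} and the {\bf branching capacity} of a finite set
$K\subset\Z^d$ are
\[
e_K(y)=\1(y\in K)\cdot\bP(\cT^y_-\cap K=\emptyset),
\qquad \cpc K=\sum_{y\in K}e_K(y).
\]
\end{definition}

For a simple random walk, cutting the path at its last visit to $K$ shows that
the potential of the equilibrium measure equals the probability of hitting $K$.
That argument needs the Markov property, which the depth-first exploration of a
BRW lacks. Asselah, Schapira and Sousi~\cite[Theorem~1.3]{ASS} nevertheless
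obtained the substitute~\eqref{eq.main} below. We prove it together with a
pointwise version.

\begin{theorem}\label{theo.potential}
There are $c,C>0$, depending only on $d$ and $\mu$, such that every finite
nonempty $K\subset\Z^d$ satisfies
\begin{equation}\label{eq.main}
\max_{x\in\Z^d}Ge_K(x)\le C\qquad\text{and}\qquad\min_{x\in K}Ge_K(x)\ge c.
\end{equation}
Moreover, for every $x\in\Z^d$,
\begin{equation}\label{eq.pointwise}
c\cdot\bP(\cT^x_-\cap K\neq\emptyset)\le Ge_K(x)\le
C\cdot\bP(\cT^x_-\cap K\neq\emptyset).
\end{equation}
\end{theorem}

In~\cite[Corollary~1.4]{ASS} it is deduced from~\eqref{eq.main} that the
branching capacity is comparable to the capacity for the kernel
$(1+\|x\|)^{4-d}$, a fact used for instance in~\cite{AOSS,Ish}. The
applications to local times in~\cite{ASS} rely on a second, independent result.
We include a short proof of it as well.

\begin{theorem}[{\cite[Theorem~1.5]{ASS}}]\label{theo.moment}
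If $\mu$ has a finite exponential moment, then there is $\kappa>0$ such that
\[
\bE\Big[\exp\Big(\sum_{u\in\cT}\varphi(S^0_u)\Big)\Big]\le2
\qquad\text{for all $\varphi:\Z^d\to[0,\infty)$ with }
\|G\varphi\|_\infty\le\kappa.
\]
\end{theorem}

\textbf{Comparison with earlier work.}
The only earlier proof of~\eqref{eq.main} that we know is the one
in~\cite{ASS}. It treats the two bounds by separate multiscale arguments. Each
of them cuts $K$ into shells, re-roots the tree, decouples its past from its
future, and controls the time the spine spends in a shell. Each also uses Zhu's
estimates for hitting probabilities and for the capacity of balls. Our proof
needs none of these steps. It quotes two textbook facts, the asymptotics of the
simple random walk Green's function and Kolmogorov's survival estimate.
In particular, Zhu's estimate
$\bP(\cT_-^x\cap K\ne\emptyset)\asymp\cpc K\,d(x,K)^{4-d}$ for distant $x$ is
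now a consequence, by~\eqref{eq.pointwise} and~\eqref{eq.G}.

Several ingredients are known, and we reprove them for completeness. The
recursion in Lemma~\ref{lem.rec} is Zhu's description of the first visit to a
set by means of a killed walk~\cite[Proposition~5.1]{Zhu1}. The spatial part of
Lemma~\ref{lem.arm} is a discrete Keller--Osserman bound; see~\cite{LS} for
sharp asymptotics under a third moment assumption. Integration against cut-off
functions is a classical tool for the equation $\Delta p=p^2$ and its
capacity~\cite{BP,DLG}. What we add is Proposition~\ref{prop.parts} and the two
test functions to which it is applied. For Theorem~\ref{theo.moment} we keep one
Green's function inequality from~\cite{ASS}, and replace the induction on
moments by a supersolution of a kind familiar for quadratic equations,
see~\cite{KV}.

\textbf{Organisation.}
Section~\ref{sec.prel} collects notation and three elementary lemmas.
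Section~\ref{sec.upper} contains a sketch of the argument, the summation by
parts, and the upper bounds in Theorem~\ref{theo.potential}. The lower bounds
are proved in Section~\ref{sec.lower}. Section~\ref{sec.moment} proves
Theorem~\ref{theo.moment} and is not needed for Theorem~\ref{theo.potential}.

\section{Preliminaries}\label{sec.prel}

\subsection{General notation}

The constants implicit in $\lesssim$, $\asymp$ and $\cO(\cdot)$ depend only on
$d$ and $\mu$. Let $\|\cdot\|$ be the Euclidean norm and
$\br z=(1+\|z\|^2)^{1/2}$. The function $\br\cdot$ is $1$-Lipschitz and at
least $1$, so it changes by a factor at most $2$ over a unit distance. For
$F:\Z^d\to\R$, set
\[
PF(z)=\frac1{2d}\sum_{z'\sim z}F(z'),\qquad\Delta F=PF-F,\qquad
|\nabla F|(z)=\max_{z'\sim z}|F(z')-F(z)|,
\]
where $z'$ ranges over the neighbours of $z$. A covariance is at most the
product of the standard deviations, hence
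\begin{equation}\label{eq.cov}
|P(F_1F_2)-PF_1\cdot PF_2|\le|\nabla F_1|\cdot|\nabla F_2|.
\end{equation}
Fix a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on
$[2,\infty)$, and for $r>0$ put $\chi_r(z)=\chi(\br z/r)$. On $\R^d$, the first
and second derivatives of $\chi_r$ are $\cO(r^{-1})$ and $\cO(r^{-2})$, and
they vanish unless $r\le\br z\le2r$. By Taylor's formula, for all $r>0$ and
$z\in\Z^d$,
\begin{equation}\label{eq.cut}
r\,|\nabla\chi_r|(z)+r^2\,|\Delta\chi_r(z)|\lesssim\1(r/2\le\br z\le4r).
\end{equation}

\subsection{Green's functions}

Let $g=\sum_{n\ge0}P^n\1_{\{0\}}$ be the Green's function of simple random
walk. One has $g(z)=a_d\|z\|^{2-d}+\cO(\|z\|^{-d})$ for some $a_d>0$,
see~\cite[Theorem~4.3.1]{LL}, and so
\begin{equation}\label{eq.g}
g(z)\asymp Pg(z)\asymp\br z^{2-d},\qquad|\nabla g|(z)\lesssim\br z^{1-d}.
\end{equation}
We use the usual convolution estimate: for $\alpha,\beta\in\{1,2\}$,
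\begin{equation}\label{eq.conv}
\sum_{z}\br z^{\alpha-d}\br{w-z}^{\beta-d}\asymp\br w^{\alpha+\beta-d}.
\end{equation}
It is checked by summing separately over $\|z\|\le\|w\|/2$, over
$\|w-z\|\le\|w\|/2$, and over the remaining $z$. The function $\Gamma=g*g$
therefore satisfies
\begin{equation}\label{eq.Gamma}
-\Delta\Gamma=g,\qquad\Gamma(z)\asymp\br z^{4-d},\qquad
|\nabla\Gamma|(z)\lesssim\br z^{3-d}.
\end{equation}

The law $\til\mu(i)=\sum_{j>i}\mu(j)$, $i\ge0$, has mean $\sigma^2/2$. The
\emph{adjoint tree} $\til\cT_c$ is defined like $\cT_c$, except that its root
has offspring law $\til\mu$. By Definition~\ref{def.tree}, the past consists of
independent adjoint trees rooted at $u_1,u_2,\dots$, and the positions of these
roots follow a simple random walk. Since each generation of $\cT_c$ has mean
size one,
\begin{equation}\label{eq.G}
G=Pg+\tfrac{\sigma^2}2\,(Pg)*(Pg)\asymp\Gamma.
\end{equation}

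\subsection{Hitting probabilities}

For a set $K\subseteq\Z^d$, define
\[
p(z)=\bP(\cT_c^z\cap K\neq\emptyset),\qquad
b(z)=\bP(\til\cT_c^z\cap K=\emptyset),\qquad
h(z)=\bP(\cT_-^z\cap K=\emptyset).
\]
For $n\ge0$ and $y\in K$, let $p_{n,y}(z)$ be the probability that $\cT_c^z$
meets $K$ and that the first vertex placed in $K$, in depth-first order, has
generation $n$ and position $y$. Thus $p=\sum_{n,y}p_{n,y}$.

\begin{lemma}\label{lem.rec}
For any $K\subseteq\Z^d$ and $y\in K$, one has $p_{0,y}=\1_{\{y\}}$ and
$p_{n+1,y}=b\cdot Pp_{n,y}$. Furthermore $1-b\asymp p$ on $\Z^d$, and
$\Delta p\ge\mu(0)\,p^2$ outside $K$.
\end{lemma}

\begin{proof}[\bf Proof]
On $K$ we have $p=1$ and $b=0$, and the claims are clear. Let $z\notin K$. The
subtree of a child of the root hits $K$ with probability $s=Pp(z)$, so
$b(z)=\sum_i\til\mu(i)(1-s)^i$. In $\cT_c$, the root has at least $i+1$
children with probability $\til\mu(i)$. Decomposing according to the first
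child whose subtree hits $K$ gives
\[
p_{n+1,y}(z)=\sum_{i\ge0}\til\mu(i)(1-s)^i\,Pp_{n,y}(z)=b(z)\,Pp_{n,y}(z).
\]
Summing over $n$ and $y$ yields $p(z)=b(z)s$. Our assumptions on $\mu$ force
$\til\mu(0)=1-\mu(0)\in(0,1)$, and the formula for $b(z)$ shows that
\[
\til\mu(0)\,s\le p(z)\le s,\qquad
\mu(0)\,s\le1-b(z)\le\tfrac{\sigma^2}2\,s.
\]
Hence $1-b(z)\asymp p(z)$ and $\Delta p(z)=(1-b(z))s\ge\mu(0)p(z)^2$.
\end{proof}

\begin{lemma}\label{lem.arm}
For any $K\subseteq\Z^d$, $z\in\Z^d$ and $t>0$,
\[
\sum_{n\ge0}\sum_{y\in K}p_{n,y}(z)\,\1\big(n+\|y-z\|^2\ge t\big)
\lesssim\frac1t.
\]
\end{lemma}

\begin{proof}[\bf Proof]
The sum is at most the probability that $\cT_c$ has height at least $t/2$, plus
the probability that $\cT_c^0$ contains a point of norm at least $\sqrt{t/2}$.
Kolmogorov's estimate~\cite[Theorem~1, p.~19]{AN} states that $\cT_c$ reaches
generation $n$ with probability asymptotic to $2/(\sigma^2n)$. This bounds the
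first term.

For the second, let $a_k$ be the probability that $\cT_c^0$ contains a point
with first coordinate at least $k$. By symmetry it suffices to show that
$a_k\lesssim k^{-2}$. The sequence $(a_k)$ decreases to $0$, as $\cT_c$ is
finite. Lemma~\ref{lem.rec}, applied to a half-space, gives
$a_{j-1}-2a_j+a_{j+1}\gtrsim a_j^2$ for $j\ge1$. Summing twice,
\[
a_k\gtrsim\sum_{i\ge k}\sum_{j>i}a_j^2\ge\frac{k^2}2\,a_{2k}^2.
\]
So $x_k=k^2a_k$ satisfies $x_{2k}^2\le Cx_k$ for some $C\ge1$. As $x_1\le1$,
induction gives $x_k\le C$ whenever $k$ is a power of two, and monotonicity of
$(a_k)$ takes care of the other $k$.
\end{proof}

From now on $K$ is finite, and we set
\[
q=1-bh.
\]
Note that $0\le q\le1$, and that $q=1$ and $h=e_K$ on $K$. Conditioning on the
position of $u_1$ gives
\begin{equation}\label{eq.h}
h=P(bh).
\end{equation}

\begin{lemma}\label{lem.q}
One has $q\asymp1-h$, and
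\begin{equation}\label{eq.q}
\sum_zg(z)\,p(z)h(z)\asymp q(0),\qquad\qquad
\sum_z\br z^{1-d}\,|\nabla q|(z)\lesssim q(0).
\end{equation}
\end{lemma}

\begin{proof}[\bf Proof]
By~\eqref{eq.h}, $Pq=1-h$, so the function $\nu=q-Pq$ equals $(1-b)h$. In
particular $\nu\asymp ph$ is nonnegative. First moments give $p\le g*\1_K$ and
$1-h\le G\1_K$, so $q\le(1-b)+(1-h)$ vanishes at infinity. Letting
$n\to\infty$ in $q=\sum_{k<n}P^k\nu+P^nq$, we obtain
\[
q=g*\nu.
\]
This proves the first estimate in~\eqref{eq.q}, and also
$1-h=(Pg)*\nu\asymp q$. Finally, by~\eqref{eq.g} and~\eqref{eq.conv},
\[
\sum_z\br z^{1-d}|\nabla q|(z)
\lesssim\sum_w\nu(w)\sum_z\br z^{1-d}\br{z-w}^{1-d}
\lesssim\sum_w\nu(w)g(w)=q(0).\qedhere
\]
\end{proof}

\section{Upper bound on $Ge_K$}\label{sec.upper}

Here and in the next section we prove that, for every finite $K$,
\begin{equation}\label{eq.goal}
Ge_K(0)\asymp q(0).
\end{equation}
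Translating $K$ then gives $Ge_K\asymp q$ on all of $\Z^d$. This implies
Theorem~\ref{theo.potential}, because $q\le1$ everywhere, $q=1$ on $K$, and
$q\asymp1-h$.

\subsection{Sketch of proof}

We work with the following measure on triples $(n,y,z)$ with $n\ge0$, $y\in K$
and $z\in\Z^d$:
\[
m(n,y,z)=p_{n,y}(z)\,h(z).
\]
Read backwards, the recursion for $p_{n,y}$ says that $m(n,y,z)$ is the
probability that the past started from $y$ avoids $K$ and has $u_n$ at $z$. The
first estimate in~\eqref{eq.q} reads
\begin{equation}\label{eq.mg}
\int g(z)\,dm\asymp q(0).
\end{equation}
If the spine conditioned on this avoidance were a simple random walk, the
integral would equal $\sum_ye_K(y)\Gamma(y)$ and we would be done. However, the
conditioning creates a drift, governed by $\nabla q$. Following a test function
$\Phi$ along the spine thus produces an error of the form
$\sum p_{n,y}|\nabla q||\nabla\Phi|$. We choose $\Phi$ to be locally constant
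near $z$ unless $n+\|y-z\|^2$ is at least of order $\br z^2$. Then
Lemma~\ref{lem.arm} gains a factor $\br z^{-2}$, which is exactly what is needed
to bound the error by the second estimate in~\eqref{eq.q}.

\subsection{Summation by parts}

Each $p_{n,y}$ has finite support, and $P$ is symmetric. So by
Lemma~\ref{lem.rec}, for any function $F$,
\begin{equation}\label{eq.step}
\sum_zm(n+1,y,z)F(z)=\sum_zp_{n,y}(z)\,P(bhF)(z).
\end{equation}
Taking $F=1$ and using~\eqref{eq.h}, we find by induction that
\begin{equation}\label{eq.mass}
\sum_zm(n,y,z)=e_K(y)\qquad\text{for all }n\ge0\text{ and }y\in K.
\end{equation}

\begin{proposition}\label{prop.parts}
Let $M,L>0$. For $n\ge0$ and $y\in K$, let $\Phi_{n,y}:\Z^d\to\R$ satisfy
$|\Phi_{n,y}|\le M\Gamma$ and
\begin{equation}\label{eq.hyp}
|\nabla\Phi_{n+1,y}|(z)\le M\br z^{3-d}\cdot
\1\big(n+\|y-z\|^2\ge L\br z^2\big)\qquad\text{for all }z.
\end{equation}
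If $D(n,y,z)=\Phi_{n,y}(z)-P\Phi_{n+1,y}(z)$ is $m$-integrable, then
\[
\Big|\sum_{y\in K}e_K(y)\,\Phi_{0,y}(y)-\int D\,dm\Big|
\lesssim\frac ML\cdot q(0).
\]
\end{proposition}

\begin{proof}[\bf Proof]
Put $A_{n,y}=\sum_zm(n,y,z)\Phi_{n,y}(z)$. Then $A_{0,y}=e_K(y)\Phi_{0,y}(y)$.
Also $p_{n,y}\le P^n\1_{\{y\}}$, so $|A_{n,y}|\le M\,P^n\Gamma(y)\to0$ as
$n\to\infty$. By~\eqref{eq.cov} and~\eqref{eq.h},
\[
|P(bh\,\Phi_{n+1,y})-h\,P\Phi_{n+1,y}|\le|\nabla q|\cdot|\nabla\Phi_{n+1,y}|.
\]
Inserting this in~\eqref{eq.step} gives
\[
\Big|A_{n,y}-A_{n+1,y}-\sum_zm(n,y,z)D(n,y,z)\Big|
\le\sum_zp_{n,y}(z)\,|\nabla q|(z)\,|\nabla\Phi_{n+1,y}|(z).
\]
Now sum over $n$ and $y$. The differences $A_{n,y}-A_{n+1,y}$ telescope. By
\eqref{eq.hyp}, Lemma~\ref{lem.arm} and~\eqref{eq.q}, the right-hand sides add
up to at most a constant times
\[
\sum_z|\nabla q|(z)\cdot M\br z^{3-d}\cdot\frac1{L\br z^2}
\lesssim\frac ML\cdot q(0).\qedhere
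\]
\end{proof}

\subsection{Proof of the upper bound in~\eqref{eq.goal}}

Take the test function
\[
\Phi_{n,y}=G(y)\cdot\chi_{4\br y},
\]
which does not depend on $n$. It equals $G(y)$ at $y$, and it is $\cO(\Gamma)$
since it vanishes when $\br z\ge8\br y$. By~\eqref{eq.cut}, its gradient and
Laplacian vanish at $z$ unless $2\br y\le\br z\le16\br y$. In that range,
\[
\|y-z\|\ge\br z/2,\qquad|\nabla\Phi_{n,y}|(z)\lesssim\br z^{3-d},\qquad
|D(n,y,z)|=|\Delta\Phi_{n,y}(z)|\lesssim g(z).
\]
So Proposition~\ref{prop.parts} applies with $M\lesssim1$ and $L=1/4$. Together
with~\eqref{eq.mg}, it yields
\[
Ge_K(0)\lesssim\int g(z)\,dm+q(0)\lesssim q(0).\tag*{\qed}
\]

\section{The lower bound in Theorem~\ref{theo.potential}}\label{sec.lower}

We now truncate $\Gamma$ at a small radius that grows with $n$. This makes $L$
large, so that the error in Proposition~\ref{prop.parts} can be absorbed.

\begin{proof}[\bf Proof of the lower bound in~\eqref{eq.goal}]
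Let $\eps\in(0,1/8]$; no implicit constant below depends on it. For $y\in K$,
set
\[
r_n=r_{n,y}=\eps\,(n+\br y^2)^{1/2},\qquad\Phi_{n,y}=\Gamma\cdot\chi_{r_n}.
\]
Then $0\le\Phi_{n,y}\le\Gamma$, and $\Phi_{0,y}(y)=\Gamma(y)\chi(1/\eps)=0$.

We first check~\eqref{eq.hyp}. By~\eqref{eq.cut} and~\eqref{eq.Gamma},
\[
|\nabla\Phi_{n+1,y}|(z)\lesssim\br z^{3-d}\cdot\1(\br z\le4r_{n+1}).
\]
If $\br z\le4r_{n+1}$, then
\[
\frac{\br z^2}{16\eps^2}\le n+2+\|y\|^2\le n+2\|y-z\|^2+2\br z^2.
\]
As $2\le1/(32\eps^2)$, it follows that~\eqref{eq.hyp} holds with $M\lesssim1$
and $L=1/(64\eps^2)$.

Next we compute
\[
D(n,y,\cdot)=\Gamma\cdot(\chi_{r_n}-\chi_{r_{n+1}})
-\Delta(\Gamma\chi_{r_{n+1}}).
\]
The difference $\chi_{r_n}-\chi_{r_{n+1}}$ vanishes when $\br z\le r_n$. Since
$|\partial_r\chi_r|\lesssim1/r$, it is at most a constant times
$\log(r_{n+1}/r_n)\le r_n^{-2}$ in absolute value. The first term is therefore
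$\cO(r_n^{2-d})$. For the second term, \eqref{eq.cov} and $P\Gamma=\Gamma-g$
give, for any $r>0$,
\[
-\Delta(\Gamma\chi_r)=g-g\,(1-\chi_r)-P\Gamma\cdot\Delta\chi_r
+\cO\big(|\nabla\Gamma|\,|\nabla\chi_r|\big).
\]
The last three terms vanish when $\br z<r/2$, and are $\cO(r^{2-d})$ elsewhere
by~\eqref{eq.cut}, \eqref{eq.g} and~\eqref{eq.Gamma}. Altogether,
\[
D(n,y,z)=g(z)+\cO(r_{n,y}^{2-d}).
\]
By~\eqref{eq.mass} and~\eqref{eq.G},
\[
\int r_{n,y}^{2-d}\,dm
=\eps^{2-d}\sum_{y\in K}e_K(y)\sum_{n\ge0}(n+\br y^2)^{1-d/2}
\lesssim\eps^{2-d}\,Ge_K(0).
\]
In particular $D$ is $m$-integrable, and Proposition~\ref{prop.parts} gives
$|\int D\,dm|\lesssim\eps^2q(0)$. Using~\eqref{eq.mg}, we conclude that
\[
q(0)\lesssim\int g(z)\,dm\lesssim\eps^{2-d}\,Ge_K(0)+\eps^2\,q(0).
\]
Choosing $\eps$ small enough, depending only on $d$ and $\mu$, gives
$q(0)\lesssim Ge_K(0)$. This completes the proof of~\eqref{eq.goal} and of
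Theorem~\ref{theo.potential}.
\end{proof}

\section{Moments of local times}\label{sec.moment}

\begin{proof}[\bf Proof of Theorem~\ref{theo.moment}]
The generating function $f$ of $\mu$ is analytic near $1$, with $f(1)=f'(1)=1$.
So there are $A,\delta>0$ such that for $s,t\in[0,\delta]$,
\begin{equation}\label{eq.f}
e^tf(1+s)\le1+2t+s+As^2,\qquad\max\{f(1+s),f'(1+s)\}\le e^{As}.
\end{equation}
Let $v=g*\varphi$ and $\eta=\|g*v\|_\infty$. Then $\varphi\le v\le\eta$ and
$Pv\le v$, and $\eta\lesssim\kappa$ by~\eqref{eq.G}.

\emph{The critical tree.} One of $\|x-z\|$ and $\|z-y\|$ is at least
$\|x-y\|/2$, hence
\[
g(x-z)g(z-y)\lesssim g(x-y)\big(g(x-z)+g(z-y)\big).
\]
Multiplying by $\varphi(y)v(z)$ and summing over $y$ and $z$ gives
$g*(v^2)\lesssim\eta v$, an inequality also used in~\cite[Claim~4.3]{ASS}. For
small $\kappa$, the function $W=2v+9A\,g*(v^2)$ thus satisfies
$W\le3v\le\delta$, and so $PW\le3v$. By~\eqref{eq.f},
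\[
1+W=1+2\varphi+PW+9Av^2\ge e^\varphi f(1+PW).
\]
Let $1+W_n(x)$ be the expectation of $\exp(\sum_u\varphi(S^x_u))$, where $u$
runs over the vertices of $\cT_c$ of generation less than $n$. Then $W_0=0$ and
$1+W_{n+1}=e^\varphi f(1+PW_n)$, so $W_n\le W$ for all $n$ by induction. By
monotone convergence,
\[
\bE\Big[\exp\Big(\sum_{u\in\cT_c}\varphi(S^x_u)\Big)\Big]\le1+3v(x).
\]

\emph{The infinite tree.} Let $X_n=S^0_{u_n}$. The number of copies of $\cT_c$
attached to $u_n$ has generating function $f$ for $n=0$, and $f'$ for $n\ge1$.
Conditioning on $X$ and using~\eqref{eq.f} and $Pv\le v$, we get
\[
\bE\Big[\exp\Big(\sum_{u\in\cT}\varphi(S^0_u)\Big)\Big]
\le\bE\Big[\exp\Big((1+3A)\sum_{n\ge0}v(X_n)\Big)\Big].
\]
We finish with Khas'minskii's argument~\cite{Kh}. By the Markov property of $X$,
\[
\bE\Big[\Big(\sum_{n\ge0}v(X_n)\Big)^k\Big]
\le k!\sum_{n_1\le\dots\le n_k}\bE\big[v(X_{n_1})\cdots v(X_{n_k})\big]
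\le k!\,\eta^k.
\]
The exponential moment is therefore at most $\sum_{k\ge0}((1+3A)\eta)^k$, which
is at most $2$ when $\kappa$ is small.
\end{proof}

\end{document}
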